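# Second-order BSDEs with jumps without reflection, crossings or comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Possamaï, Rodrigues and Saplaouras that semimartingale second-order BSDEs with jumps are well posed. The proof includes the construction of the value process. It uses no reflected BSDE, nonlinear crossing inequality, nonlinear optional sampling or comparison principle, so the hypotheses that served these tools can be dropped. We also prove the intrinsic version of the theorem, without quasi-left-continuity and without pasting in the right-continuous filtration.

## 1. Introduction

Well-posedness of second-order BSDEs was proved by Soner, Touzi and Zhang [STZ] for continuous processes and regular data. Possamaï, Tan and Zhou [PTZ] removed the regularity, and Kazi-Tani, Possamaï and Zhou [KPZ] treated Brownian–Poisson models. The most general results I know are Theorems 3.5 (extrinsic form) and 3.10 (intrinsic form) of Possamaï, Rodrigues and Saplaouras [PRS1].

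Their proof spans three papers. In [PRS2], crossing inequalities are used to regularise the value function, and the regularisation is shown to be a nonlinear supermartingale between stopping times. In [PR], reflected BSDEs are solved by optimal stopping. In [PRS1], a comparison principle shows that the BSDE reflected on the value process never leaves its obstacle. Reflection is also the route taken in [BPT] to the nonlinear Doob–Meyer decomposition in general filtrations.

We replace this machinery by two arguments.

1. **Attainment (Proposition 5).** At each fixed time, the value is the limit of the BSDE solutions along one sequence of measures. This follows from Fatou's lemma. Stability of BSDEs then gives the supermartingale inequality at deterministic times.
2. **Decomposition (Proposition 3).** We solve the BSDE on each cell of a dyadic grid and take a weak limit of the drivers. This produces an ordinary supermartingale, to which the classical regularity and Doob–Meyer theorems apply. One Itô inequality identifies the limiting driver wherever this is needed.

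Theorems 1 and 2 below contain the two theorems of [PRS1]. The following hypotheses of that paper are not needed:

- all of Assumption 3.1, the comparison-type conditions;
- the condition $\mathcal E(\beta A)_{T-}<\infty$;
- Assumption 3.9(ii) and (iv), that is, $\mathbb F_+$-pasting and quasi-left-continuity.

We take the setting from [PRS1], but our proofs invoke no result of [PRS1], [PRS2] or [PR]. Even the ordinary BSDE is solved here.

Several ingredients are borrowed. Weak compactness in Doob–Meyer theorems goes back to Rao [Ra] and, in the nonlinear case, to Peng [Pe]. Drivers that depend on the martingale part appear in [LLQ], exponential weights in [CE, PR], and supersolution estimates in [BPTZ]. Measurable Picard iteration and selection follow [NvH, PTZ, PRS2]. The aggregation of $Z$ follows [Ka, Nu], and the linearisation in Section 7 follows [STZ, PRS1].

## 2. Setting and results

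Let $\Omega$ be the Skorokhod space of $\mathbb R^d$-valued paths starting at $0$. It carries the canonical process $X$, its jump measure $\mu$ and the raw filtration $\mathbb F$. Write $\widetilde{\mathcal P}$ for the product of the predictable $\sigma$-field with $\mathcal B(\mathbb R^d)$, and $\mathbb D$ for the nonnegative dyadics.

The *shift* by $(s,\omega)$ replaces $(\tilde\omega,t)$ by $(\omega\otimes_s\tilde\omega,s+t)$, where $\otimes_s$ is concatenation. We write $P^{s,\omega}$ for the conditional law of $X_{s+\cdot}-X_s$ given $\mathcal F_s$. Integrals $\int_s^t$ are over $(s,t]\setminus\{\infty\}$.

Fix a finite, right-continuous, nondecreasing predictable process $C$ with $C_0=0$. Call $(\omega,Q)$ *admissible at $s$* if $X$ is a $Q$-semimartingale whose characteristics have densities $(\mathsf b,\mathsf a,\mathsf K)$ with respect to the shift of $dC$. As in [PRS1], the hypotheses refer to versions that are jointly Borel in $(\omega,Q)$ and predictable in $(\tilde\omega,t)$, with $\mathsf a$ independent of $Q$. These are obtained by differentiating the versions in [NN1]. For $u:\mathbb R^d\to\mathbb R$ put
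$$|u|_{\mathsf K}^2=\int\Big(u-\Delta C\!\int u\,d\mathsf K\Big)^2d\mathsf K+\big(1-\mathsf K(\mathbb R^d)\Delta C\big)^+\Delta C\Big(\int u\,d\mathsf K\Big)^2 .$$

The data are sets $\mathfrak P(s,\omega)=\mathfrak P(s,\omega_{\cdot\wedge s})$ of admissible laws, with $\mathfrak P:=\mathfrak P(0,\omega)\ne\emptyset$, an $\mathbb F$-stopping time $T\le\infty$, a real $\mathcal F_T$-measurable $\xi$, and a generator $f$. We write $f^P_t(y,y',z,u)$ for the generator evaluated at the characteristics of $P$. "Quasi-surely" (q.s.) means $P$-a.s. for every $P\in\mathfrak P$.

**(H1)** For each $s$, the graph of $\mathfrak P(s,\cdot)$ is analytic. If $P\in\mathfrak P$, then $P^{s,\omega}\in\mathfrak P(s,\omega)$ for $P$-a.e. $\omega$. Continuing $P$ after time $s$ by an $\mathcal F_s$-measurable kernel with values $P$-a.s. in $\mathfrak P(s,\cdot)$ gives an element of $\mathfrak P$.

**(H2)** For nonnegative predictable processes $r,r',\theta^X,\theta^\mu$, increments of $f$ on $(0,T]$ satisfy
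$$|\delta f|^2\le r|\delta y|^2+r'|\delta y'|^2+\theta^X\,\delta z^\top\mathsf a\,\delta z+\theta^\mu|\delta u|_{\mathsf K}^2 .$$
Fix $s$, and let $u$ be any Borel$\,\otimes\,\widetilde{\mathcal P}$-measurable family of functions of finite norm, indexed by the admissible pairs. Then the shifted generator evaluated at $u$ is Borel in $(\omega,Q,\tilde\omega,t,y,y',z)$. For fixed $(\omega,Q)$ it is $\mathrm{Prog}(\mathbb F_+)\otimes\,$Borel-measurable.

**(H3)** We have $\alpha^2:=\max(\sqrt r,\sqrt{r'},\theta^X,\theta^\mu)>0$. The process $A=\int_0^{\cdot\wedge T}\alpha^2dC$ is finite, and $\Delta A\le\Phi$ for a constant $\Phi$. For some $\hat\beta>0$, with $q=(1+\hat\beta\Phi)^{1/2}$,
$$\kappa:=\Phi+4q/\hat\beta+4q^2/\hat\beta^2<1 .$$

This follows from the condition $M_1^\Phi(\hat\beta)<1$ of [PRS1], because
$$M_1^\Phi(\hat\beta)=\frac{4q^2}{\hat\beta^2}+\frac1{\hat\beta}+\max\Big(1,\frac{q^2}{\hat\beta}\Big)\frac{5+4q+(1+q)^2}{\hat\beta}\ \ge\ \kappa .$$

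**(H4)** Let $\hat w=\mathcal E(\hat\beta A)$ and $\zeta_s^P=\hat w_T\xi^2+\int_s^T\hat w\,|f^P(0)|^2\alpha^{-2}dC$. Let $I_s(\omega,Q)$ be the $Q$-expectation of the shift of this expression, formed with the characteristics of $Q$. Then $R_s(\omega):=\sup_{Q\in\mathfrak P(s,\omega)}I_s(\omega,Q)<\infty$, and
$$\phi:=\sup_{P\in\mathfrak P}E^P\Big[\sup_{s\in\mathbb D}\ \operatorname*{ess\,sup}_{P'\in\mathfrak P,\ P'=P\text{ on }\mathcal F_s}E^{P'}[\zeta^{P'}_s|\mathcal F_s]\Big]<\infty .$$

For a weight $u$, a progressive process $h$ and a martingale $M$, put
$$\|h\|_u^2=E\int_0^\infty uh^2dA,\qquad \|M\|_u^2=E\int_0^\infty u\,d\langle M\rangle .$$
Let $\mathbb H_u$ be the Hilbert space of progressive $h$ with $\|h\|_u<\infty$.

Let $\mathcal G_t$ be the universal completion of $\mathcal F_t$, augmented by the $\mathfrak P$-polar sets. Put $\mathfrak P_t(P)=\{P'\in\mathfrak P:P'=P\text{ on }\mathcal F_{t+}\}$. Such a $P'$ also agrees with $P$ on $\mathcal G_{t+}$. Indeed, a set in $\mathcal G_{t+}$ coincides $(P+P')$-a.e. with some $B_n\in\mathcal F_{t+1/n}$ for each $n$, hence with $\limsup B_n\in\mathcal F_{t+}$.

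A *supersolution* is a tuple $(Y,Z,(U^P,N^P,K^P)_{P\in\mathfrak P})$ in which $Y$ is càdlàg on $[0,\infty]$ and $\mathbb G_+$-adapted, $Z$ and $U^P$ are $\mathbb G$-predictable, and the following hold under each $P$.

- The three terms of $M^P=Z\cdot X^c+U^P*\tilde\mu+N^P$ are square-integrable martingales, null at $0$ and stopped at $T$. The martingale $N^P$ is orthogonal to $X^c$ and $\mu$, as defined in (F1) below.
- $K^P$ is predictable, càdlàg and nondecreasing on $[0,\infty]$, null at $0$ and stopped at $T$, with $K_T^P\in L^2$.
- With an absolutely convergent integral,
$$Y_t=\xi+\int_t^Tf^P(Y,Y_-,Z,U^P)\,dC-(M^P_T-M^P_t)+K^P_T-K^P_t,\qquad t\in[0,\infty].$$

Let $\mathcal Y^P$ be the solution under $P$ of the ordinary BSDE, with $K=0$ (Lemma 1). A supersolution is an *extrinsic solution* if
$$Y_t=\operatorname*{ess\,sup}_{P'\in\mathfrak P_t(P)}\mathcal Y^{P'}_t\quad P\text{-a.s., for all }t\text{ and }P.\tag{E}$$

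**Theorem 1.** *Assume (H1)–(H4). There is an extrinsic solution, and for every $\beta\in(0,\hat\beta)$,*
$$\sup_{P}\Big(E^P\sup_t\hat w_tY_t^2+\|M^P\|^2_{\mathcal E(\beta A)}+E^P|K_T^P|^2\Big)\le c(\beta,\hat\beta,\Phi)\,\phi .$$
*Under each $P$, any two extrinsic solutions have the same $Y$, $Z\cdot X^c$, $U^P*\tilde\mu$, $N^P$ and $K^P$.*

Given a supersolution, let $\lambda^P$ be the difference quotient of $y\mapsto f^P(y,Y_-,Z,U^P)$ between $Y$ and $\mathcal Y^P$, with $0/0=0$. Put $k_t^P=\int_t^T\mathcal E(\int_t^\cdot\lambda^PdC)_-\,dK^P$. The supersolution is an *intrinsic solution* if
$$\operatorname*{ess\,inf}_{P'\in\mathfrak P_t(P)}E^{P'}[k_t^{P'}|\mathcal G_{t+}]=0\quad P\text{-a.s., for all }t\text{ and }P.\tag{I}$$

**(H5)** Quasi-surely, $T<\infty$ and $\int_0^T\max(\sqrt{r'},\theta^X,\theta^\mu)\,dC\le c_0$ for a constant $c_0$. There are constants $\beta_0\in(0,\hat\beta)$ and $\varepsilon_0,\Theta>0$ with the following property. Let $P\in\mathfrak P$, and suppose that $E^P\sup\hat w\mathcal Y^2$, $\|\mathcal Z\cdot X^c+\mathcal U*\tilde\mu\|_{\hat w}$ and $\|U*\tilde\mu\|_{\mathcal E(\beta_0A)}$ are finite. Then there are martingales $\rho_i*\tilde\mu$, $i=1,2$, with jumps in $(-1+\varepsilon_0,\Theta]$ and $d\langle\rho_i*\tilde\mu\rangle\le\theta^\mu dC$, such that on $(0,T]$
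$$d\langle\rho_1*\tilde\mu,(U-\mathcal U)*\tilde\mu\rangle\le\big(f^P(\mathcal Y,\mathcal Y_-,\mathcal Z,U)-f^P(\mathcal Y,\mathcal Y_-,\mathcal Z,\mathcal U)\big)dC\le d\langle\rho_2*\tilde\mu,(U-\mathcal U)*\tilde\mu\rangle .$$

**Theorem 2.** *Assume (H1)–(H5). The extrinsic solution is the unique intrinsic solution with $\sup_PE^P\sup_t\hat w_tY_t^2<\infty$.*

## 3. Standard tools

Besides textbook martingale theory, we use five facts. None concerns BSDEs.

**(F1) Orthogonal decomposition** [JS, II.1.33, III.4.20, III.4.24]. Fix a $\widetilde{\mathcal P}$-measurable $\chi\ge0$, positive for $x\ne0$, with $\chi*\mu_\infty\le1$. An example is $\chi_t(x)=\sum_{j\ge1}2^{-j-1-n^j_{t-}}1_{|x|>1/j}$, where $n^j$ counts the jumps larger than $1/j$. For a square-integrable martingale $M$, define the $\widetilde{\mathcal P}$-measurable function $\bar U$ by
$$E\big[(1_S\,\chi\,(\Delta M-\bar U))*\mu_\infty\big]=0\qquad(S\in\widetilde{\mathcal P}).\tag{1}$$
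It does not depend on $\chi$. Call $M$ orthogonal to $X^c$ and $\mu$ if $\langle M,X^c\rangle=0$ and $\bar U=0$.

Every $M$ decomposes uniquely as $M_0+Z\cdot X^c+U*\tilde\mu+N$ with $N$ orthogonal, and
$$d\langle M\rangle=(Z^\top\mathsf aZ+|U|^2_{\mathsf K})\,dC+d\langle N\rangle .$$
The integrands are determined by
$$d[M,X]^c=\mathsf aZ\,dC,\qquad U=\bar U+\frac{\Delta C\int\bar U\,d\mathsf K}{1-\mathsf K(\mathbb R^d)\Delta C}\,1_{\mathsf K(\mathbb R^d)\Delta C<1}.\tag{2}$$

**(F2) Pathwise covariation** [Ka]. One non-anticipating Borel functional of pairs of càdlàg paths gives $[Y,X]$ almost surely, under every measure and filtration for which $(Y,X)$ is a semimartingale.

Subtracting the jumps gives a version of $[Y,X]^c$. We make it predictable by taking its upper limit along the dyadic approximations of $t$ from strictly below. With $\mathsf a^\oplus$ the pseudo-inverse, define
$$\mathsf z(Y)_t=\mathsf a_t^\oplus\lim_n\frac{[Y,X]^c_t-[Y,X]^c_{(t-1/n)^+}}{C_t-C_{(t-1/n)^+}},$$
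and set it to $0$ where there is no finite limit. By Lebesgue differentiation and (2), $\mathsf z(Y)$ is a version of the integrand $Z$ of $M$ whenever $Y-M$ has finite variation.

**(F3) Measurable densities** [DM, V.58]. On a countably generated $\sigma$-field, let $m_\vartheta\ll m'_\vartheta$ be finite measures that depend measurably on $\vartheta$, the first possibly signed. Then $dm_\vartheta/dm'_\vartheta$ has a jointly measurable version. The $\sigma$-fields $\mathcal F_t$ and $\widetilde{\mathcal P}$ are countably generated.

**(F4) Conditioning** [NN2, Theorem 3.1]. For $P$-a.e. $\omega$, the characteristics under $P^{s,\omega}$ are the shifts of those under $P$.

**(F5) Selection** [BS, Propositions 7.47 and 7.50], combined with (H1). Let $H(\omega,Q)$ be Borel on the graph of $\mathfrak P(s,\cdot)$ and depend on $\omega$ only through $\omega_{\cdot\wedge s}$. Then $H^*(\omega)=\sup_{Q\in\mathfrak P(s,\omega)}H(\omega,Q)$ is $\mathcal G_s$-measurable, and $H(\omega,P^{s,\omega})\le H^*(\omega)$ $P$-a.s. for each $P\in\mathfrak P$.

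Given $\varepsilon>0$, there is $P'\in\mathfrak P$, equal to $P$ on $\mathcal F_s$, such that almost surely $H(\omega,P'^{\,s,\omega})$ is at least $H^*-\varepsilon$ where $H^*<\infty$, and at least $1/\varepsilon$ elsewhere. To obtain $P'$, modify a universally measurable selector on a $P$-null set and paste.

## 4. The theory under one measure

In this section we fix a measure, and $(\mathcal F_t)$ denotes the usual augmentation. For a càdlàg adapted $Y$ and a square-integrable martingale $M$ with integrands $(Z,U)$, put
$$G(Y,M)=\alpha^{-2}f^P(Y,Y_-,Z,U).$$
Then $G\,dA=f\,dC$ on $(0,T]$. We use only $G(0,0)\in\mathbb H_{\hat w}$ and the following consequence of (H2) and (F1):
$$|\delta G|^2dA\le(|\delta Y|^2+|\delta Y_-|^2)\,dA+d\langle\delta M\rangle .\tag{3}$$
Everything below therefore also applies to shifted data. It applies to a horizon $t$ after replacing $A$ by $A_{\cdot\wedge t}$.

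**Weights.** For $u=\mathcal E(bA)$ we have $du=bu_-dA$ and $d(1/u)=-b\,dA/u$. By Cauchy–Schwarz,
$$\Big(\int_s^t|h|\,dA\Big)^2\le\frac1b\Big(\frac1{u_s}-\frac1{u_t}\Big)\int_s^tuh^2dA .\tag{4}$$
Condition (H3) gives $\Phi<1$ and $\hat\beta>4+\hat\beta\Phi$. It suffices to treat $\beta<\hat\beta$ close to $\hat\beta$, so we assume $\beta\ge1+\beta\Phi$ and $2\beta\ge\hat\beta+3$. Put
$$w=\mathcal E(\beta A),\qquad v=w\,\hat w^{-1/2}.$$
Constants $c$ depend only on $\beta,\hat\beta,\Phi$. Each weight is comparable to its left limit, and
$$\int_0^\infty\frac w{\hat w}\,dA\le c,\qquad \mathcal E(A)\le v\le w^{1/2},\qquad 0\le dv\le\beta v_-\,dA .\tag{5}$$
The first bound follows from $d(w/\hat w)=-(\hat\beta-\beta)(w_-/\hat w)\,dA$. The others follow from $w\le\hat w$ and from $(1+x)^2(1+\hat\beta x)\le(1+\beta x)^2$ on $[0,1]$. By (5), $(\int v|h|\,dA)^2\le c\int wh^2dA$. Also, if $\hat wY^2\le\Xi$ for a random variable $\Xi$, then
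$$\|Y\|_w^2+\|Y_-\|_w^2\le cE\Xi,\qquad w(|Y|+|Y_-|)\le c\,\Xi^{1/2}v .\tag{6}$$

**Itô's formula.** Let $dY=-\gamma\,dA+dM-dK$, where $M$ is a locally square-integrable martingale and $K$ is càdlàg, predictable and of finite variation. Up to a local martingale,
$$d(Y^2)=d\langle M\rangle+d[K]-(2Y\gamma+\gamma^2\Delta A)\,dA-2Y_-dK .\tag{7}$$
The omitted term is $2(Y_--\Delta K)\,dM+d[M]-d\langle M\rangle$. For $u\in\{w,\hat w\}$ we have $du\ge u\,dA$. The rule $d(uY^2)=u\,d(Y^2)+Y_-^2du$ then gives, up to a local martingale,
$$u\,(Y_-^2dA+d\langle M\rangle)\le d(uY^2)+u\,(2Y\gamma+\Phi\gamma^2)\,dA+2uY_-dK .\tag{8}$$

**Lemma 1.** *Let $e(\eta)^2:=E[\hat w_\infty\eta^2]<\infty$. The BSDE $dy=-G(y,M)\,dA+dM$, $y_\infty=\eta$, has a unique solution with $G(y,M)\in\mathbb H_{\hat w}$, and Picard iteration converges to it. Moreover,*
$$\|G(y,M)\|_{\hat w}+\|M\|_{\hat w}+\big\|\sup_t|y_t|\big\|_{L^2}\le c\big(e(\eta)+\|G(0,0)\|_{\hat w}\big).$$
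*Changing $\eta$ by $\delta\eta$ changes each $y_t$ by at most $c\,e(\delta\eta)$ in $L^2$.*

*Proof.* All norms have weight $\hat w$. For $\gamma\in\mathbb H_{\hat w}$ put $M_t=E[\eta+\int_0^\infty\gamma\,dA|\mathcal F_t]$ and $y=M-\int_0^\cdot\gamma\,dA$. By (4) and Jensen's inequality, $\limsup E[\hat w_\tau y_\tau^2]\le e(\eta)^2$ along finite stopping times $\tau\uparrow\infty$.

Insert (7) in $d(\hat wy^2)=y^2d\hat w+\hat w_-d(y^2)$, and use $2y\gamma\le\hat\beta y^2/2+2\gamma^2/\hat\beta$ and $\hat w\le q^2\hat w_-$. After localisation this gives the first inequality below. The second is (8):
$$\frac{\hat\beta}{2q^2}\|y\|^2\le e(\eta)^2+\frac2{\hat\beta}\|\gamma\|^2,\qquad \|y_-\|^2+\|M\|^2\le e(\eta)^2+2\|y\|\|\gamma\|+\Phi\|\gamma\|^2 .$$
Treat $\eta=0$ and $\gamma=0$ separately and use linearity. This gives
$$(\|y\|^2+\|y_-\|^2+\|M\|^2)^{1/2}\le c\,e(\eta)+\sqrt\kappa\,\|\gamma\| .$$
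By (3), $\gamma\mapsto G(y,M)$ is a $\sqrt\kappa$-contraction of $\mathbb H_{\hat w}$ that is Lipschitz in $\eta$. The assertions follow, using (4) and Doob's inequality for $y$. ∎

**Lemma 2.** *Let $dY=-\gamma\,dA+dM-dK$ as above, with $K$ nondecreasing. We also allow $K$ to have adapted nonnegative right jumps on a locally finite deterministic grid. Suppose that*
$$\hat wY^2\le\Xi,\qquad\big((|\gamma|-h-|Y|-|Y_-|)^+\big)^2dA\le d\langle M\rangle .$$
*Then*
$$\|\gamma\|_w^2+\|M\|_w^2+E\Big(\int v\,dK\Big)^2\le c\,(E\Xi+\|h\|_w^2).$$

The hypothesis on $\gamma$ always holds with $h=|\gamma|$. By (3), it holds with $h=|G(0,0)|$ when $\gamma=G(Y,M)$.

*Proof.* Put $x^2=E\Xi+\|h\|_w^2$. Work up to a localising time, so that $m=\|M\|_w$ is finite. By (6), $\|\gamma\|_w\le cx+m$. Integration by parts gives
$$v\,dK=-d(vY)+Y_-dv-v\gamma\,dA+v\,dM,$$
so (5) yields $\|\int v\,dK\|_{L^2}\le c(x+m)$.

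Now integrate (8) with $u=w$. A right jump of $K$ of size $j$ at time $t$ adds $w_t(Y_t^2-Y_{t+}^2)\le2w_t|Y_t|j$ to the right side. By (6),
$$m^2\le E\Xi+cx\|\gamma\|_w+\Phi\|\gamma\|_w^2+cE\Big[\Xi^{1/2}\!\int v\,dK\Big]\le\Phi m^2+cx(x+m).$$
Since $\Phi<1$, we get $m\le cx$. Monotone convergence removes the localisation. ∎

The proof also works on $[t,\infty)$. Multiplying all processes by $1_B$ with $B\in\mathcal F_t$ gives the estimate conditionally on $\mathcal F_t$.

**Proposition 3.** *Let $(W_t)_{t\in\mathbb D}$ be adapted and $\Xi$ integrable. Suppose that for each $t\in\mathbb D$, the BSDE on $[0,t]$ with terminal value $W_t$ has a solution $(y^t,m^t)$ satisfying*
$$\hat w\,|y^t|^2\le\Xi\ \text{ on }[0,t],\qquad y^t_s\le W_s\ \text{ for dyadic }s\le t .$$
*Then almost surely $W$ has finite one-sided limits along $\mathbb D$ everywhere, including at $\infty$.*

*Suppose also that the right-limit process $Y$ satisfies $Y_t=W_t$ a.s. for $t\in\mathbb D$. Then*
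$$dY=-G(Y,M)\,dA+dM-dK\quad\text{on }[0,\infty),$$
*where $\|M\|_w<\infty$ and $K$ is càdlàg, predictable and nondecreasing.*

*Proof.* **Step 1: an ordinary supermartingale.** Fix $n$ and put $t_i=i2^{-n}$. On $(t_i,t_{i+1}]$ define
$$Y^n=y^{t_{i+1}},\qquad dM^n=dm^{t_{i+1}},\qquad\gamma^n=G(y^{t_{i+1}},m^{t_{i+1}}),$$
and put $Y_0^n=W_0$. At grid points $Y^n$ equals $W$, and its right jumps are nonpositive. By Lemma 2, $(\gamma^n)$ is bounded in $\mathbb H_w$. Pass to a subsequence with weak limit $\gamma$.

Call $S=B\times(s,t]$ a *rectangle* if $s<t$ are dyadic and $B\in\mathcal F_s$. For large $n$, summing over the cells in $(s,t]$ gives
$$E\Big[1_B\Big(W_s-W_t-\int_s^t\gamma^ndA\Big)\Big]\ge0 .$$
Since $1_S/w\in\mathbb H_w$, the same holds for $\gamma$. Thus $W+\int\gamma\,dA$ is a supermartingale on $\mathbb D$ with square-integrable supremum. This proves the first assertion.

The classical Doob–Meyer theorem now gives $dY=-\gamma\,dA+d\tilde M-d\tilde K$ with $\tilde K$ predictable and nondecreasing. By Lemma 2 with $h=|\gamma|$, we have $\|\tilde M\|_w<\infty$ and $\int v\,d\tilde K\in L^2$.

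**Step 2: inserting the correct driver.** For $h\in\mathbb H_w$, let $h^\flat$ be its orthogonal projection onto the predictable processes, and put $h^\sharp=\int(h-h^\flat)\,dA$. Testing against $1_S/w$ shows that $h^\sharp$ is a martingale. Moreover,
$$\|h^\sharp\|_w^2=E\sum w\,(h-h^\flat)^2(\Delta A)^2\le\Phi\|h\|_w^2 .$$
By (3) and (6), $h\mapsto G(Y,\tilde M+h^\sharp)-\gamma$ is a contraction of $\mathbb H_w$. Let $h$ be its fixed point, and set
$$M=\tilde M+h^\sharp,\qquad K=\tilde K-\int h^\flat dA .$$
Then $dY=-G(Y,M)\,dA+dM-dK$, the process $K$ is predictable, and $\int v\,|dK|\in L^2$.

It remains to show that $K$ is nondecreasing. It suffices to prove that
$$h=0\quad P\otimes dA\text{-a.e. on the predictable set }\{\Delta K\le0\}.\tag{9}$$
Indeed, on that set we then have $h^\flat=0$ and $dK=d\tilde K\ge0$. On its complement, $dK$ consists of positive jumps.

**Step 3: $Y^n$ converges to $Y$.** Put $D^n=Y-Y^n$ and $h^n=G(Y,M)-\gamma^n$, so that $h^n\to h$ weakly. By hypothesis and right-continuity,
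$$0\le D^n\le2(\Xi/\hat w)^{1/2}.$$
On each cell, $dD^n=-h^ndA+d(M-M^n)-dK$, and $D^n$ vanishes at the right endpoint. For a stopping time $\tau$, let $\tau_n$ be the first grid point $\ge\tau$. Then
$$E[D^n_\tau;\,\tau<\infty]=E\Big[K_{\tau_n}-K_\tau+\int_\tau^{\tau_n}h^ndA;\ \tau<\infty\Big]\longrightarrow0,$$
by right-continuity and (4).

Apply this to the times $\tau(a)=\inf\{t:A_t+\int_0^t|dK|\ge a\}$ and integrate in $a$ over bounded intervals. By the time-change formula, along a further subsequence $D^n\to0$ almost everywhere for $P\otimes(dA+|dK|)$. Each path of $D^n_-$ differs from that of $D^n$ at only countably many times. Dominated convergence, justified by (5) and (6), therefore gives
$$\|D^n\|_w\to0,\qquad E\int wD^n_-\,|dK^c|\to0,\tag{10}$$
where $K^c$ is the continuous part of $K$.

**Step 4: proof of (9).** Let $S$ be a rectangle and $n$ large. Apply (8) to $D^n$ on each cell of $S$. The term $d(w|D^n|^2)$ has a nonpositive integral over each cell. The local martingale is a true martingale, because all other terms in Itô's formula are dominated by integrable variables. Bounding the left side of (8) from below by (3), we obtain
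$$(1-\Phi)\|1_Sh^n\|_w^2\le\|D^n\|_w^2+2\|D^n\|_w\|h^n\|_w+2E\int1_S\,wD^n_-\,dK .$$
Since $D^n_-\ge0$, the negative jumps of $K$ may be discarded. By (10), (6) and weak lower semicontinuity,
$$E\int1_S\,wh^2dA\le c\,E\Big[\Xi^{1/2}\sum_t1_S(t)\,v_t\,(\Delta K_t)^+\Big].$$
Both sides are finite measures in $S$. The rectangles form a semiring that generates the predictable $\sigma$-field on $\Omega\times(0,\infty)$. The inequality therefore holds for every predictable $S$. Taking $S=\{\Delta K\le0\}$ proves (9). ∎

## 5. The value process

We return to the raw filtration. When comparing measures, we use right-continuous $\mathbb F_+$-adapted versions of solutions and $\mathbb F$-predictable versions of integrands. Let $J_s(\omega,Q)$ be the expected initial value of the BSDE under $Q$ with data shifted by $(s,\omega)$.

**Lemma 4.**

*(a) The functions $I_s$ and $J_s$ are Borel on the graph of $\mathfrak P(s,\cdot)$.*

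*(b) For $P\in\mathfrak P$ and $P$-a.e. $\omega$,*
$$E^P[\zeta^P_s|\mathcal F_s](\omega)=I_s(\omega,P^{s,\omega}),\qquad E^P[\mathcal Y^P_s|\mathcal F_s](\omega)=J_s(\omega,P^{s,\omega}).$$

*(c) If $P'\in\mathfrak P_t(P)$, then $\mathcal Y^{P'}$ solves the $P$-BSDE on $[0,t]$ with terminal value $\mathcal Y_t^{P'}$.*

*Proof.* (a) The function $I_s$ is Borel by (H2). Let $\vartheta=(\omega,Q)$ range over the admissible pairs with $I_s<\infty$, and suppress the shift in the notation. We show that one Picard step preserves joint Borel measurability of $\gamma^\vartheta_t(\tilde\omega)$.

By (F3), $E^Q[\xi+\int\gamma^\vartheta dA|\mathcal F_t]$ has a jointly Borel version for each $t\in\mathbb D$. Take right limits, and use the zero path on the Borel set where one-sided limits fail to exist. This gives jointly Borel càdlàg versions of $M^\vartheta$, and hence of $y^\vartheta$.

The integrand $Z^\vartheta=\mathsf z(M^\vartheta)$ is jointly Borel. By (1), $\bar U^\vartheta$ is a density of one finite measure on $\widetilde{\mathcal P}$ with respect to another, and both are Borel in $\vartheta$. So (F3) and (2) give a Borel$\,\otimes\,\widetilde{\mathcal P}$-measurable $U^\vartheta$, which we set to zero where its norm is not finite. By (H2), the next driver is jointly Borel.

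Start the iteration from $0$. By Lemma 1, $J_s(\vartheta)=\lim_nE^Q[\xi+\int\gamma^{\vartheta,n}dA]$, which is Borel.

(b) The first identity follows from (F4). For the second, let $(\mathcal Y,M,Z,U)$ be the solution under $P$. We check that for $P$-a.e. $\omega$ its shift solves the shifted BSDE under $P^{s,\omega}$.

The equation, the finiteness of the norms and, by (F2), the identity $d[M,X]^c=\mathsf aZ\,dC$ all pass to almost every conditional law. Next consider the countable family of identities consisting of

- $E^P[1_B(M_\infty-M_t)]=0$, for dyadic $t>s$ and $B$ in a countable algebra generating $\mathcal F_t$;
- the identities (1), for $S$ in a countable algebra generating $\widetilde{\mathcal P}$ on $(s,\infty)$.

Each remains true after inserting the indicator of a set in $\mathcal F_s$. So they hold simultaneously under almost every conditional law. By right-continuity and dominated convergence, the first family makes the shift of $M$ an $\mathbb F_+$-martingale. The second family, together with (2) and (F4), identifies its integrands as the shifts of $Z$ and $U$. Uniqueness in Lemma 1 proves the claim.

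(c) Up to time $t$, the characteristics, the martingale property, the relations (1)–(2) and the equation involve the measure only through its restriction to $\mathcal F_{t+}$. ∎

For $t<\infty$, let $t_n=2^{-n}(\lfloor2^nt\rfloor+1)$. Define
$$V_s(\omega)=\sup_{Q\in\mathfrak P(s,\omega)}J_s(\omega,Q)\quad(s\in\mathbb D),\qquad W_t=\liminf_nV_{t_n}.$$
By (F5), $W_t$ is $\mathcal G_{t+}$-measurable. Lemma 1 for the shifted data gives $\hat w_sJ_s^2\le c_1I_s$ for a constant $c_1$. Put $\Xi=c_1\sup_{s\in\mathbb D}R_s$. By (F5) and Lemma 4(b), $R_s$ is a.s. at most the essential supremum in (H4). Hence
$$\sup_PE^P\Xi\le c_1\phi,\qquad\hat w_sV_s^2\le\Xi\ \text{ and }\ \hat w_tW_t^2\le\Xi\quad\text{q.s.}$$

**Proposition 5.** *Let $P\in\mathfrak P$ and $t<\infty$.*

*(a) For every $P'\in\mathfrak P_t(P)$, we have $\mathcal Y_t^{P'}\le W_t$ and $\hat w_t|\mathcal Y_t^{P'}|^2\le\Xi$, $P$-a.s.*

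*(b) There are $P_n\in\mathfrak P_t(P)$ with $E^P[\hat w_t|\mathcal Y_t^{P_n}-W_t|^2]\to0$.*

*(c) $\liminf_nW_{t_n}=W_t$, $P$-a.s.*

*Proof.* (a) The process $\mathcal Y^{P'}$ is right-continuous with integrable supremum. By Hunt's lemma (dominated martingale convergence), $E^{P'}[\mathcal Y^{P'}_{t_n}|\mathcal F_{t_n}]\to\mathcal Y_t^{P'}$, $P'$-a.s. Lemma 4(b) therefore gives
$$\mathcal Y_t^{P'}\le W_t,\qquad\hat w_t|\mathcal Y_t^{P'}|^2\le c_1\liminf_nR_{t_n}\qquad P'\text{-a.s.}$$
These events belong to $\mathcal G_{t+}$, so they also hold $P$-a.s.

(b) By (F5), choose $P_n\in\mathfrak P$, equal to $P$ on $\mathcal F_{t_n}$, with $E^{P_n}\mathcal Y^{P_n}_{t_n}\ge E^PV_{t_n}-1/n$. The equation on $(t,t_n]$, inequality (4) and Lemma 1 give
$$E^P\mathcal Y_t^{P_n}\ge E^PV_{t_n}-\frac1n-c\Big(\phi\,E^P\Big[\frac1{\hat w_t}-\frac1{\hat w_{t_n}}\Big]\Big)^{1/2}=E^PV_{t_n}-o(1).$$
The left side is at most $E^PW_t$ by (a). On the other hand, $\liminf E^PV_{t_n}\ge E^PW_t$ by Fatou's lemma. So both $E^P\mathcal Y_t^{P_n}$ and $E^PV_{t_n}$ converge to $E^PW_t$.

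Since $\mathcal Y_t^{P_n}\le W_t$, it follows that $\mathcal Y_t^{P_n}\to W_t$ in $L^1(P)$. The bound $\hat w_t|\mathcal Y_t^{P_n}-W_t|^2\le4\Xi$ then gives (b).

(c) Put $W'=\liminf W_{t_n}$. For $P'\in\mathfrak P_t(P)$, part (a) under $P'$ and right-continuity give $W'\ge\mathcal Y_t^{P'}$. This holds $P'$-a.s., hence $P$-a.s. By (b), $W'\ge W_t$.

For $s\in\mathbb D$ and $P'\in\mathfrak P_s(P)$, Lemma 4(b) gives $E^P\mathcal Y_s^{P'}\le E^PV_s$. So $E^PW_s\le E^PV_s$ by (b). Fatou's lemma now gives $E^PW'\le\lim E^PV_{t_n}=E^PW_t$. ∎

## 6. Proof of Theorem 1

**Existence.** Fix $P$ and $t\in\mathbb D$, and take $P_n$ from Proposition 5(b). Let $y^t$ solve the $P$-BSDE on $[0,t]$ with terminal value $W_t$. By Lemma 4(c) and Lemma 1, $\mathcal Y^{P_n}_s\to y^t_s$ in $L^2(P)$ for every $s\le t$. Since $P_n\in\mathfrak P_s(P)$, Proposition 5(a) gives
$$y^t_s\le W_s,\qquad\hat w_s|y^t_s|^2\le\Xi .$$
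With right-continuity of $y^t$ and Proposition 5(c), this verifies all the hypotheses of Proposition 3.

Thus $W$ has finite one-sided limits along $\mathbb D$ outside a polar set. Let $Y_t$ be its right limit for $t<T$. Put $Y_t=\xi$ for $t\ge T$ and on the polar set. Then $Y$ is càdlàg and $\mathbb G_+$-adapted.

By Proposition 5(b), $W_t=\xi$ q.s. on $\{T\le t\}$. So $Y$ is q.s. the right-limit process on all of $[0,\infty)$. Proposition 5 gives $Y_t=W_t$ q.s. and (E), the case $t=\infty$ being trivial.

Under each $P$, Proposition 3 supplies $(M^P,K^P)$ on $[0,\infty)$. Since $Y$ and $A$ are constant after $T$, so are $M^P$ and $K^P$, by uniqueness of the canonical decomposition. Since $Y\ge\mathcal Y^P$, we have $Y_{\infty-}\ge\xi$. Set $\Delta K^P_\infty=Y_{\infty-}-\xi$. The equation then holds on $[0,\infty]$, and Lemma 2 gives the stated bound.

Decompose $M^P$ by (F1) to obtain $U^P$ and $N^P$. By (F2), the single $\mathbb G$-predictable process $Z=\mathsf z(Y)1_{(0,T]}$ is a version of the $X^c$-integrand of $M^P$ for every $P$.

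**Uniqueness.** Condition (E) and right-continuity determine $Y$. Subtract two equations for the same $Y$ under $P$. We obtain $0=-\gamma\,dA+dM-dK$, where $M$ is square-integrable and, by (3), $\gamma^2dA\le d\langle M\rangle$. Identity (7) for the zero process gives
$$E\langle M\rangle_\infty\le E\int\gamma^2\Delta A\,dA\le\Phi\,E\langle M\rangle_\infty .$$
Hence $M=0$, then $\gamma=0$, and then $K=0$ on $[0,\infty]$. By (F1), each of the three components of $M$ vanishes. ∎

## 7. Proof of Theorem 2

Take $\beta\ge\beta_0$. Constants may now also depend on $c_0,\varepsilon_0,\Theta$. Consider any supersolution for which $\Psi=\sup_t\hat w_tY_t^2$ satisfies $\sup_PE^P\Psi<\infty$.

Fix $t<\infty$ and $P\in\mathfrak P$. Write $E_t=E^P[\,\cdot\,|\mathcal F_{t+}]$, $k=k_t^P$ and $D=Y-\mathcal Y^P$.

**Two estimates.** The process $\Lambda=\mathcal E(\int_t^{\cdot}1_{(0,T]}\lambda^PdC)$ satisfies $0<\Lambda\le\mathcal E(A)\le v$. The conditional form of Lemma 2 therefore gives
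$$E_tk^2\le c\,E_t[\Psi+\zeta_t^P].\tag{11}$$
We claim that there are positive random variables $\Gamma_1,\Gamma_2$ with
$$c^{-1}E_t[\Gamma_1k]\le D_t\le c\,E_t[\Gamma_2k],\qquad E_t\big[\Gamma_i^4+(\log\Gamma_i)^-\big]\le c .\tag{12}$$

Let $\delta M$ and $\delta Z$ denote the differences between the components of the supersolution and those of the BSDE solution. Put $\eta=\sqrt{\theta^X}\,\delta Z/(\delta Z^\top\mathsf a\,\delta Z)^{1/2}$, with $\eta=0$ where the denominator vanishes. Lemmas 1 and 2 and Proposition 5(a) provide the integrability needed to apply (H5) to the BSDE solution and $U^P$. Define processes with increments only on $(t,T]$ by
$$dB_i=(-1)^i\sqrt{r'}\operatorname{sgn}(D_-)\,dC,\qquad dL_i=(-1)^i\eta\,dX^c+d(\rho_i*\tilde\mu).$$
By (H2) and (H5), the difference $\delta f$ of the two generators satisfies
$$D_-dB_1+d\langle L_1,\delta M\rangle\le(\delta f-\lambda^PD)\,dC\le D_-dB_2+d\langle L_2,\delta M\rangle .$$

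Put $\Gamma_i=\mathcal E(L_i)_\infty$. We have $\langle L_i\rangle\le2c_0$ and $-1+\varepsilon_0<\Delta L_i\le\Theta$. The inequality $\log(1+x)\ge x-x^2/(1+x)$ gives $\log\Gamma_i\ge L_{i,\infty}-c[L_i]_\infty$, which bounds $E_t(\log\Gamma_i)^-$.

By Itô's formula, $\mathcal E(L_i)^4=\mathcal E(N+H)$, where $N$ is a local martingale and $H$ is predictable with $0\le dH\le c\,d\langle L_i\rangle$. So $\mathcal E(L_i)^4/\mathcal E(H)$ is a positive local martingale, and $\mathcal E(H)\le c$. Hence $\mathcal E(L_i)$ is an $L^4$-bounded martingale and $E_t\Gamma_i^4\le c$.

The predictable process $\pi_i=1/\mathcal E(-B_i)$ satisfies $d\pi_i=\pi_i\,dB_i$. It lies in $[c^{-1},c]$, because $\int|dB_i|\le c_0$ and $|\Delta B_i|\le\Phi$. The product rule gives
$$d(\pi_1\Lambda D)+\pi_1\Lambda_-dK^P\le\pi_1\Lambda_-\,d\big(\delta M-\langle L_1,\delta M\rangle\big),$$
and the reverse inequality with index $2$.

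By Girsanov's theorem, the right side is a local martingale under $\Gamma_i\cdot P$. The process on the left has its supremum in $L^2(P)$, by (11) and $\Lambda\le v$. It is therefore a supermartingale under $\Gamma_1\cdot P$ for $i=1$, and a submartingale under $\Gamma_2\cdot P$ for $i=2$. Since $T<\infty$ and $D_T=0$, this proves (12).

**The extrinsic solution is intrinsic.** For $\ell>0$ we have $k\le e^\ell\Gamma_1k+k1_{\{\log\Gamma_1<-\ell\}}$. Apply (11) and (12) to the extrinsic solution under the measures $P_n$ of Proposition 5(b). This gives
$$E^{P_n}k_t^{P_n}\le c\,e^\ell E^P[W_t-\mathcal Y_t^{P_n}]+c\,(\phi/\ell)^{1/2}.$$
Let $n\to\infty$ and then $\ell\to\infty$. The essential infimum in (I) is nonnegative, and its expectation is at most $E^{P_n}k_t^{P_n}\to0$. So it vanishes.

**An intrinsic solution is extrinsic.** We first show that
$$\Sigma:=\operatorname*{ess\,sup}_{P'\in\mathfrak P_t(P)}E^{P'}[\Psi+\zeta_t^{P'}|\mathcal F_{t+}]<\infty\quad P\text{-a.s.}$$
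For $s>t$ and large $n$, we have $R_{t_n}\ge E^{P'}[\zeta_s^{P'}|\mathcal F_{t_n}]$, $P'$-a.s. Let $n\to\infty$ and then $s\downarrow t$. This bounds the $\zeta$-term by $\liminf R_{t_n}$, $P'$-a.s. and hence $P$-a.s. That bound is finite.

For the $\Psi$-term, countably many measures $P_j$ realise the essential supremum. Choose a Borel function $\Psi'$ with $0\le\Psi'\le\Psi$ and $\Psi'=\Psi$ a.s. under every $P_j$. Apply (F5) to $H_s(\omega,Q)=E^Q[\Psi'(\omega\otimes_s\cdot)]$. It gives
$$H_s^*\ge E^{P_j}[\Psi|\mathcal F_s]\quad P_j\text{-a.s.},\qquad E^PH_s^*\le\sup_{P'\in\mathfrak P}E^{P'}\Psi .$$
The $\mathcal G_{t+}$-measurable variable $\liminf H^*_{t_n}$ thus dominates every $E^{P_j}[\Psi|\mathcal F_{t+}]$, $P$-a.s. It is $P$-integrable by Fatou's lemma. Hence $\Sigma<\infty$.

The left inequality in (12), applied under each $P'\in\mathfrak P_t(P)$, gives $Y_t\ge W_t$. The right inequality, together with $\Gamma_2\le\ell+\Gamma_2^2/\ell$ and (11), gives
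$$Y_t-W_t\le Y_t-\mathcal Y_t^{P'}\le c\,\ell\,E^{P'}[k_t^{P'}|\mathcal F_{t+}]+c\,\Sigma^{1/2}/\ell\qquad P\text{-a.s.}$$
Take the essential infimum over $P'$, use (I), and let $\ell\to\infty$. We obtain $Y_t=W_t$, which is (E). Uniqueness now follows from Theorem 1. ∎
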